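\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A direct proof of the strong link criterion\\ for the $\Sigma$-invariants of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Escart\'in-Ferrer and Mart\'inez-P\'erez proved that if an Artin group $A_\Gamma$ satisfies the $K(\pi,1)$-conjecture, then every character with the strong $n$-link condition lies in $\Sigma^n(A_\Gamma,\mathbb{Z})$, and they proved the homotopical analogue. We obtain both statements from one application of the Morse lemma to the universal cover of the Salvetti complex. The argument does not use the Deligne complex and needs only the definitions of the $\Sigma$-invariants. It also shows that the half-space determined by the character is itself $(n-1)$-acyclic, respectively $(n-1)$-connected.
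\end{abstract}

\noindent\textbf{2020 Mathematics subject classification.} 20F36, 20J06, 57M07.\\
\textbf{Keywords.} Artin groups, $\Sigma$-invariants, Salvetti complex, Morse theory.

\section{Introduction}

Let $\Gamma$ be a finite simple graph in which each edge $e$ carries an integer label $l(e)\geq2$. The \textbf{Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, with one relation
$$\underbrace{uvu\cdots}_{l(e)}=\underbrace{vuv\cdots}_{l(e)}$$
for each edge $e=\{u,v\}$. Making the generators involutions gives the \textbf{Coxeter group} $W_\Gamma$. We identify a set $X$ of vertices with the subgraph it induces, and call it \textbf{spherical} if $W_X$ is finite. The spherical sets, including the empty one, index the cells of the Salvetti complex, a finite complex with fundamental group $A_\Gamma$. We write $K$ for its universal cover. The \textbf{$K(\pi,1)$-conjecture} asserts that $K$ is contractible (cf.\ \cite{Paris}). A proof of the conjecture has been announced in \cite{OpenAI}; we do not rely on it.

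The invariants $\Sigma^n(G)$ and $\Sigma^n(G,\mathbb{Z})$ decide which subgroups containing the derived subgroup of $G$ are of type $F_n$ and $FP_n$ (cf.\ \cite{BR,Renz}). Meier, Meinert and VanWyk computed them for right-angled Artin groups \cite{MMV1} and treated certain characters of Artin groups of FC-type \cite{MMV2}. Blasco-Garc\'ia, Cogolludo-Agust\'in and Mart\'inez-P\'erez introduced the \textbf{strong $n$-link condition} for even Artin groups of FC-type \cite{BCM}. Its general form, recalled in Section \ref{sec:link}, is due to Escart\'in-Ferrer and Mart\'inez-P\'erez. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[\cite{EM} Theorem 1.1]\label{thm:main}
Suppose that the $K(\pi,1)$-conjecture holds for $A_\Gamma$, and let $\chi:A_\Gamma\to\mathbb{R}$ be a non-zero character.
\begin{enumerate}
\item The strong $n$-link condition for $\chi$ implies $[\chi]\in\Sigma^n(A_\Gamma,\mathbb{Z})$.
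\item The strong homotopical $n$-link condition for $\chi$ implies $[\chi]\in\Sigma^n(A_\Gamma)$.
\end{enumerate}
\end{theorem}

The proof in \cite{EM} applies Morse theory to the Deligne complex. To control the links it uses Deligne's theorem that the complex attached to a spherical Artin group is a wedge of spheres \cite{Deligne}, van der Lek's theorem on intersections of special subgroups, the nerve theorem and Quillen's fibre lemma. It then reaches the invariants through two general theorems, one on cell stabilizers \cite[Theorem 3.2]{MMV1} and one on central elements \cite[Lemma 2.1]{MMV2}. The recent paper \cite[Theorem 3.2]{AEM} has a short argument, again through the theorem on stabilizers, which covers the discrete characters that are non-zero on the centre of $A_X$ for every spherical $X\neq\emptyset$.

None of these tools is needed here. The vertices of $K$ are the elements of $A_\Gamma$, and we let $K^+$ be the subcomplex of cells all of whose vertices satisfy $\chi\geq0$. Theorem \ref{thm:main} follows from the definitions and the next result.

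\begin{theorem}\label{thm:half}
Let $A_\Gamma$ be any Artin group and $\chi:A_\Gamma\to\mathbb{R}$ a non-zero character.
\begin{enumerate}
\item The strong $n$-link condition implies $H_i(K,K^+)=0$ for $i\leq n$.
\item The strong homotopical $n$-link condition implies that the pair $(K,K^+)$ is $n$-connected.
\end{enumerate}
\end{theorem}

Morse theory on $K$ goes back to Bestvina and Brady \cite{BB}, and Bux and Gonzalez \cite{BG} adapted it to all characters of right-angled Artin groups. Their approach is our model. For general Artin groups, Flores Mart\'inez \cite{Flores} uses Morse theory on $K$ for the character that sends every generator to $1$. The obstacle for other characters is that the lowest vertices of a cell need not be the vertices of a face (Example \ref{ex:octagon}). We therefore pass to the smallest face that contains them, which we call the base of the cell. A count of lowest vertices shows that the cell indexed by $X$ is its own base exactly when $\chi$ vanishes on the centre of $A_X$. The cells lying over a given base then form precisely the complex that appears in the strong link condition. This count uses three classical Poincar\'e polynomials, and it is the only computation in the proof. The resulting filtration of $K$ is a geometric counterpart of the filtration of a localized chain complex that \cite[Section 6.3]{EM} uses to prove partial converses.

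Section \ref{sec:prelim} lists the facts that we quote. Bases are studied in Section \ref{sec:base} and compared with the strong link condition in Section \ref{sec:link}. Section \ref{sec:proof} contains the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

From now on $G=A_\Gamma$, the character $\chi\neq0$ is fixed and $n\geq1$ (for $n=0$ both theorems are trivial). A space is $k$-acyclic if its reduced integral homology vanishes in degrees $\leq k$. Both $(-1)$-acyclic and $(-1)$-connected mean non-empty.

\subsection{$\Sigma$-invariants}

Write $[\chi]$ for the set of positive multiples of $\chi$, and $G_\chi$ for the monoid $\{g\in G\mid\chi(g)\geq0\}$. By definition, $[\chi]\in\Sigma^n(G,\mathbb{Z})$ if the trivial module $\mathbb{Z}$ is of type $FP_n$ over $\mathbb{Z}G_\chi$.

For the homotopical invariant, take a $K(G,1)$ with one vertex and finite $n$-skeleton. In its universal cover $E$, let $E^{\geq s}$ consist of the cells all of whose vertices satisfy $\chi\geq s$. Then $[\chi]\in\Sigma^n(G)$ if, for some $d>0$, the inclusion $E^{\geq0}\subseteq E^{\geq-d}$ is trivial on $\pi_i$ for all $i<n$. The choice of $K(G,1)$ is immaterial (cf.\ \cite{Renz}).

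\subsection{Spherical Artin groups}

We use the basic theory and the classification of finite Coxeter groups as in \cite{Humphreys}. The Dynkin diagram of a spherical set $X$ is obtained by erasing the edges labelled $2$. Its connected components are the \textbf{components} of $X$, and $A_X$ and $W_X$ are the direct products of the groups of the components. If there is exactly one component, $X$ is \textbf{irreducible}.

All reduced words for an element $w\in W_\Gamma$ represent the same element $a_w\in A_\Gamma$. Let $w_X$ be the longest element of $W_X$ and put $z_X=a_{w_X}$. For irreducible $X$ the centre $Z(A_X)$ is generated by $z_X$ or by $z_X^2$ (cf.\ \cite{BS,Deligne}). So a spherical set belongs to
$$\mathcal{B}^\chi=\{\Delta\subseteq\Gamma\text{ spherical}\mid\chi(Z(A_\Delta))=0\}$$
if and only if $\chi(z_C)=0$ for each of its components $C$. Centres are needed only for this reformulation of the hypothesis.

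An irreducible spherical set is \textbf{mixed} if $\chi$ takes both a positive and a negative value on it. The ends of an edge with odd label are conjugate in $G$. Hence a mixed set has type $\mathbb{I}_2(2k)$ with $k\geq2$, $\mathbb{B}_r$ or $\mathbb{F}_4$; we allow $\mathbb{B}_2=\mathbb{I}_2(4)$. In each case the Dynkin diagram is a path with exactly one edge of even label, and $\chi$ is constant on either side of that edge.

Give the vertices on one side the variable $x$ and those on the other side the variable $y$. For $\mathbb{B}_r$, the side of $x$ consists of a single vertex. A reduced word for $w\in W_X$ now determines a monomial, which depends only on $w$, and the sum of these monomials over $W_X$ is the \textbf{Poincar\'e polynomial} $P_X(x,y)$. One has (cf.\ \cite{Macdonald}):
\begin{equation}\label{eq:poincare}
\begin{aligned}
P_{\mathbb{I}_2(2k)}&=(1+x)(1+y)\bigl(1+xy+\dots+(xy)^{k-1}\bigr),\\
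P_{\mathbb{B}_r}&=\prod_{i=0}^{r-1}(1+xy^i)(1+y+\dots+y^i),\\
P_{\mathbb{F}_4}&=(1+x)(1+x+x^2)(1+y)(1+y+y^2)(1+x^2y)(1+xy^2)\prod_{i=1}^{3}(1+x^iy^i).
\end{aligned}
\end{equation}

\subsection{The Salvetti complex}

We need the following description of $K$ (cf.\ \cite{Salvetti,CD}; expositions are in \cite[Sections 3 and 4.1]{Paris} and \cite{Paolini}). It is a regular CW-complex with one cell $(g,X)$ of dimension $|X|$ for each $g\in G$ and each spherical $X$. We call $X$ the \textbf{type} of the cell. The group acts by left multiplication on the first coordinate, so it acts freely and transitively on the cells of each type.

The poset of faces of $(g,X)$ is isomorphic to the poset of cosets $uW_Y\subseteq W_X$, $Y\subseteq X$, ordered by inclusion. If $u$ is the shortest element of its coset, the corresponding face is $(ga_u,Y)$. In particular the vertices of $(g,X)$ are the elements $ga_w$ with $w\in W_X$. We write $\tau\leq\sigma$ when $\tau$ is a face of $\sigma$.

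Thus each vertex of a cell $\sigma$ of type $X$ lies in exactly one face of $\sigma$ of each type $Y\subseteq X$. Since $wW_Y\cap wW_{Y'}=wW_{Y\cap Y'}$, each non-empty set of vertices of $\sigma$ lies in a smallest face of $\sigma$.

\subsection{The Morse lemma}

Let a simplicial complex $M$ be the union of full subcomplexes $M_0\subseteq M_1\subseteq\cdots$, and suppose that for each $j\geq1$ no two vertices of $M_j\setminus M_{j-1}$ are adjacent. The \textbf{descending link} of such a vertex is its link in $M_j$.

\begin{lemma}[cf.\ \cite{BB} Corollary 2.6]\label{lem:morse}
If all descending links are $(n-1)$-acyclic, then $H_i(M,M_0)=0$ for $i\leq n$. If they are all $(n-1)$-connected, then $(M,M_0)$ is $n$-connected.
\end{lemma}
\begin{proof}
One obtains $M_j$ from $M_{j-1}$ by coning off descending links $L$. Therefore $H_i(M_j,M_{j-1})=\bigoplus_L\overline{H}_{i-1}(L)$. Coning off an $(n-1)$-connected complex amounts, up to homotopy, to attaching cells of dimension $>n$. Both claims follow for $(M_j,M_0)$ by induction, and for $(M,M_0)$ by compactness.
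\end{proof}

\section{Lowest vertices of cells}\label{sec:base}

\begin{definition}
The \textbf{height} $h(\sigma)$ of a cell $\sigma$ of $K$ is the minimum of $\chi$ on its vertices, and the vertices that attain it are the \textbf{lowest vertices} of $\sigma$. The \textbf{base} $\beta(\sigma)$ is the smallest face of $\sigma$ that contains all of them. The cell is \textbf{critical} if $\beta(\sigma)=\sigma$.
\end{definition}

Translation by $g$ adds the constant $\chi(g)$ to all heights, so $\beta(g\sigma)=g\beta(\sigma)$. The type of $\beta(\sigma)$ therefore depends only on the type $X$ of $\sigma$. We denote it by $\beta(X)$, and we call $X$ critical if $\beta(X)=X$.

\begin{example}\label{ex:octagon}
Let $X=\{u,v\}$ be an edge labelled $4$. The cell $(1,X)$ is an octagon with consecutive vertices $1,u,uv,uvu,uvuv,vuv,vu,v$. If $\chi(u)=1$ and $\chi(v)=-1$, their heights are $0,1,0,1,0,-1,0,-1$. No edge contains both lowest vertices, so the octagon is critical. If $\chi(u)=2$ and $\chi(v)=-1$, the heights are $0,2,1,3,2,0,1,-1$ and the base is the vertex $v$.
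\end{example}

\begin{lemma}\label{lem:base}
Let $\sigma$ be a cell of type $X$ and let $\tau\leq\sigma$.
\begin{itemize}
\item[i)] If $h(\tau)=h(\sigma)$, then $\beta(\tau)\leq\beta(\sigma)$.
\item[ii)] If $\beta(\sigma)\leq\tau$, then $\beta(\tau)=\beta(\sigma)$. In particular $\beta(\sigma)$ is critical.
\item[iii)] $\beta(X)$ is critical and contains every critical subset of $X$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $\beta(\tau)$ is also the smallest face of $\sigma$ containing the lowest vertices of $\tau$. In i) these are among the lowest vertices of $\sigma$, and in ii) they are all of them. This proves i), ii) and the first half of iii). If $Y\subseteq X$ is critical, take for $\tau$ a face of type $Y$ through a lowest vertex of $\sigma$. Then $\tau=\beta(\tau)\leq\beta(\sigma)$ by i), so $Y\subseteq\beta(X)$.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\rho$ be a critical cell of type $\Delta$. Sending a cell to its type is an isomorphism of posets
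$$\{\sigma>\rho\mid\beta(\sigma)=\rho\}\longrightarrow\{X\supsetneq\Delta\text{ spherical}\mid\beta(X)=\Delta\}.$$
\end{lemma}
\begin{proof}
If $\beta(X)=\Delta$, then $\beta$ maps the cells of type $X$ equivariantly to the cells of type $\Delta$. Both are free transitive $G$-sets, so exactly one cell $\sigma_X$ of type $X$ has base $\rho$. Our map is thus a bijection, and it preserves the order. Conversely, let $X\subseteq X'$ lie in the second poset. The face of $\sigma_{X'}$ of type $X$ that contains $\rho$ has base $\rho$, by Lemma \ref{lem:base} ii). So this face is $\sigma_X$, and $\sigma_X\leq\sigma_{X'}$.
\end{proof}

\begin{proposition}\label{prop:critical}
A spherical set $X$ is critical if and only if $X\in\mathcal{B}^\chi$.
\end{proposition}
\begin{proof}
Let $m(X)$ be the number of lowest vertices of a cell of type $X$. It is the coefficient of the lowest power of $t$ in $\sum_{w\in W_X}t^{\chi(a_w)}$, where real exponents are allowed. For $Y\subseteq X$, a face of type $Y$ through a lowest vertex contains exactly $m(Y)$ of the lowest vertices. Hence $m(Y)\leq m(X)$, and
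\begin{equation}\label{eq:count}
X\text{ is critical}\iff m(Y)<m(X)\text{ for all }Y\subsetneq X.
\end{equation}
We have $m(Y)=\prod_Cm(Y\cap C)$, where $C$ runs over the components of $X$. So $X$ is critical if and only if all its components are. It remains to show that an irreducible $X$ is critical if and only if $\chi(z_X)=0$.

Suppose first that $X$ is not mixed, and put $X_0=\{v\in X\mid\chi(v)=0\}$. If $\chi\geq0$ on $X$, then $\chi(a_w)$ is minimal exactly for $w\in W_{X_0}$. If $\chi\leq0$ on $X$, it is minimal exactly for $w\in w_XW_{X_0}$, because $\chi(a_{w_Xw})=\chi(z_X)-\chi(a_w)$. In both cases $\beta(X)=X_0$. Every vertex of $X$ occurs in a reduced word for $w_X$, so $X_0=X$ if and only if $\chi(z_X)=0$.

Now let $X$ be mixed, and let $\lambda$ and $\mu$ be the values of $\chi$ on the sides of $x$ and $y$. Thus $\lambda\mu<0$, and $m(X)$ is the lowest coefficient of $P_X(t^\lambda,t^\mu)$. Each factor in (\ref{eq:poincare}) becomes a sum $1+t^s+\dots+t^{js}$, whose lowest coefficient is $j+1$ if $s=0$ and $1$ otherwise. Moreover, $w_X$ gives the monomial of largest degree in $P_X(x,y)$. We obtain the following table, with $m(X)=1$ in all cases not listed.
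\begin{center}
\begin{tabular}{lll}
\toprule
$X$ & $\chi(z_X)$ & $m(X)$\\
\midrule
$\mathbb{I}_2(2k)$ & $k(\lambda+\mu)$ & $k$ if $\lambda+\mu=0$\\
$\mathbb{B}_r$ & $r(\lambda+(r-1)\mu)$ & $2$ if $\lambda+i\mu=0$ for some $1\leq i\leq r-1$\\
$\mathbb{F}_4$ & $12(\lambda+\mu)$ & $8$ if $\lambda+\mu=0$;\quad $2$ if $2\lambda+\mu=0$ or $\lambda+2\mu=0$\\
\bottomrule
\end{tabular}
\end{center}
The table also gives $m(Y)$ for $Y\subsetneq X$, since at most one component of $Y$ is mixed and the others have $m=1$ by the previous paragraph.

If $\chi(z_X)=0$, then $m(X)$ equals $k$, $2$, $8$ in the three rows, while $m(Y)$ is at most $1$, $1$, $2$ respectively. So $X$ is critical by (\ref{eq:count}). If $\chi(z_X)\neq0$, then either $m(X)=1=m(\emptyset)$, or $m(X)=2=m(Y)$ for a proper subset $Y$, of type $\mathbb{B}_{i+1}$ in the second row and of type $\mathbb{B}_3$ in the third. So $X$ is not critical.
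\end{proof}

\section{Strong $n$-link condition}\label{sec:link}

In \cite{EM} the condition is given by a list of simplices to be deleted. We recall the list and check that it describes the posets of Lemma \ref{lem:fibre}. A vertex $v$ of $\Gamma$ is \textbf{dead} if $\chi(v)=0$. An edge $\{u,v\}$ is \textbf{$2$-dead} if it has an even label $\geq4$ and $\chi(u)+\chi(v)=0$.

\begin{definition}[\cite{EM} Definitions 4.3 and 4.4]\label{def:link}
For $\Delta\in\mathcal{B}^\chi$, the simplices of $L_\Delta^\chi$ are the non-empty sets $Y\subseteq\Gamma\setminus\Delta$ such that $\Delta\cup Y$ is spherical and $Y$ contains none of the following:
\begin{enumerate}
\item a dead vertex;
\item a $2$-dead edge;
\item a set $C$ of type $\mathbb{B}_r$, $r\geq3$, with $\chi(Z(A_C))=0$;\footnote{That is, $\lambda+(r-1)\mu=0$, as in \cite[Examples 3.6]{EM}. The two coefficients appear interchanged in the definition of an $r$-dead edge in \cite[Definition 4.1]{EM}. We follow the formulation in terms of the centre, which is the one used in the proof there.}
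\item an edge $e$ labelled $2$ that lies in a component of $\Delta\cup e$ of type $\mathbb{F}_4$ whose middle edge is $2$-dead.
\end{enumerate}
The \textbf{strong $n$-link condition} requires $L_\Delta^\chi$ to be $(n-1-|\Delta|)$-acyclic whenever $\Delta\in\mathcal{B}^\chi$ and $|\Delta|\leq n$. The \textbf{strong homotopical $n$-link condition} requires these complexes to be $(n-1-|\Delta|)$-connected.
\end{definition}

The next lemma plays the role of the first of the two poset maps in \cite[Proposition 5.3]{EM}.

\begin{lemma}\label{lem:list}
Let $\Delta\in\mathcal{B}^\chi$ and $\emptyset\neq Y\subseteq\Gamma\setminus\Delta$, with $\Delta\cup Y$ spherical. Then $Y$ is a simplex of $L_\Delta^\chi$ if and only if $\beta(\Delta\cup Y)=\Delta$.
\end{lemma}
\begin{proof}
Call the irreducible members of $\mathcal{B}^\chi$ \textbf{blocks}. A block either consists of dead vertices, or is mixed and has none. By Lemma \ref{lem:base} iii) and Proposition \ref{prop:critical}, $\beta(\Delta\cup Y)$ contains $\Delta$ and is the union of the blocks in $\Delta\cup Y$. So it differs from $\Delta$ exactly when some block $C\subseteq\Delta\cup Y$ meets $Y$. Each of the four items of Definition \ref{def:link} provides such a block.

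Conversely, let $C$ be such a block, and assume that $Y$ has no dead vertex. Then $C$ is mixed. If $C\subseteq Y$, the table shows that item 2 or item 3 occurs.

Otherwise $C$ meets a component $C'$ of $\Delta$, which must be a second mixed block. The set $C\cup C'$ is irreducible and spherical, and its mixed subsets are the subpaths through its even edge. By the table, the subpaths $\mathbb{B}_2,\dots,\mathbb{B}_r$ of $\mathbb{B}_r$ are blocks for $-\lambda/\mu=1,\dots,r-1$ respectively. The subpaths $\mathbb{B}_2,\mathbb{B}_3,\mathbb{B}_3,\mathbb{F}_4$ of $\mathbb{F}_4$ are blocks for $-\lambda/\mu=1,2,\frac12,1$. In $\mathbb{I}_2(2k)$ there is only one such subpath. As $C\not\subseteq C'$, it follows that $C$ has type $\mathbb{F}_4$ and $C'$ is its middle edge. The two ends of $C$ are not in $\Delta$, because $C'$ is a component of $\Delta$. They form an edge of $Y$ as in item 4.
\end{proof}

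\section{$\Sigma$-invariants of Artin groups}\label{sec:proof}

We build $K$ from $K^+$ by working downwards, and we add each critical cell after the other cells that have it as their base.

\begin{proof}[Proof of Theorem \ref{thm:half}]
There are finitely many orbits of cells. After multiplying $\chi$ by a positive number, we may therefore assume that distinct values of $\chi$ on the vertices of any one cell differ by at least $1$. For a cell $\sigma$ put
$$f(\sigma)=\bigl(\lceil-h(\sigma)\rceil,\ \dim\beta(\sigma),\ d(\sigma)\bigr),\qquad
d(\sigma)=\begin{cases}\infty&\text{if $\sigma$ is critical,}\\ \dim\sigma&\text{otherwise,}\end{cases}$$
and order these triples lexicographically. We claim that, for $\tau<\sigma$,
\begin{equation}\label{eq:order}
f(\tau)>f(\sigma)\ \text{ if }\tau=\beta(\sigma),\qquad f(\tau)<f(\sigma)\ \text{ otherwise.}
\end{equation}
Suppose first that $\beta(\tau)\neq\beta(\sigma)$, so that $\tau\neq\beta(\sigma)$ by Lemma \ref{lem:base} ii). Either $h(\tau)\geq h(\sigma)+1$, or the heights agree and $\beta(\tau)<\beta(\sigma)$ by Lemma \ref{lem:base} i). In both cases $f(\tau)<f(\sigma)$. Suppose next that $\beta(\tau)=\beta(\sigma)$. Then the first two coordinates agree, $\sigma$ is not critical, and $\tau$ is critical exactly when $\tau=\beta(\sigma)$. The third coordinate now gives (\ref{eq:order}).

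Let $M$ be the barycentric subdivision of $K$. Its vertices are the cells of $K$ and its simplices are the chains of cells. The subdivision $M_0$ of $K^+$ is spanned by the cells for which the first coordinate of $f$ is $\leq0$. The last two coordinates take finitely many values, so the values of $f$ outside $K^+$ form a sequence $f_1<f_2<\cdots$. Let $M_j$ be the full subcomplex spanned by the cells with $f\leq f_j$. By (\ref{eq:order}), adjacent vertices of $M$ have different values, so we are in the setting of Lemma \ref{lem:morse}. The descending link of a cell $\sigma$ outside $K^+$ can also be read from (\ref{eq:order}).
\begin{itemize}
\item If $\sigma$ is not critical, it is not the base of any cell. Its descending link is spanned by all its proper faces except $\beta(\sigma)$. This is the subdivided sphere $\partial\sigma$ minus the open star of one vertex. It is a deformation retract of a once punctured sphere, and so it is contractible.

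\item If $\sigma$ is critical, its type $\Delta$ lies in $\mathcal{B}^\chi$ by Proposition \ref{prop:critical}. Its descending link is spanned by all its proper faces and by the cells $\sigma'>\sigma$ with $\beta(\sigma')=\sigma$. By Lemmas \ref{lem:fibre} and \ref{lem:list}, the latter form the poset of simplices of $L_\Delta^\chi$. The descending link is therefore homeomorphic to the join
$$\mathbb{S}^{|\Delta|-1}\star L_\Delta^\chi,$$
that is, to the $|\Delta|$-fold suspension of $L_\Delta^\chi$.
\end{itemize}
If $|\Delta|>n$, this join is $(n-1)$-connected whatever $L_\Delta^\chi$ is, even if it is empty. If $|\Delta|\leq n$, the strong $n$-link condition makes it $(n-1)$-acyclic and the homotopical condition makes it $(n-1)$-connected. Lemma \ref{lem:morse} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $K$ is contractible. By Theorem \ref{thm:half}, $K^+$ is $(n-1)$-acyclic in case 1 and $(n-1)$-connected in case 2. In case 2 the definition of $\Sigma^n(G)$ is satisfied with $E=K$ and any $d>0$.

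In case 1, choose for each spherical $X$ a cell $\sigma_X$ of type $X$ that has $1\in G$ as a lowest vertex. Then $h(g\sigma_X)=\chi(g)$, so the cells of $K^+$ are the $g\sigma_X$ with $g\in G_\chi$. Hence the cellular chain groups of $K^+$ are finitely generated free $\mathbb{Z}G_\chi$-modules. The exact sequence
$$C_n(K^+)\longrightarrow\cdots\longrightarrow C_0(K^+)\longrightarrow\mathbb{Z}\longrightarrow0$$
shows that $\mathbb{Z}$ is of type $FP_n$ over $\mathbb{Z}G_\chi$.
\end{proof}

\begin{remark}
It is enough to assume that $K$ is $(n-1)$-acyclic in case 1 and $(n-1)$-connected in case 2. In the latter case one obtains a $K(G,1)$ from the Salvetti complex by attaching cells of dimension $>n$, and then $E^{\geq0}$ and $K^+$ have the same $n$-skeleton. Since $K$ is simply connected, the $K(\pi,1)$-conjecture is not needed for $n\leq2$.
\end{remark}

\end{document}
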